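# When Posted Bundle Prices Are Optimal: Logit and Normal Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells bundles to a consumer whose type has any number of dimensions and whose values need not be additive. She may use any mechanism, including lotteries. I study when posted prices are optimal in the standard random utility models. With generalized extreme value shocks to the bundles and an independent logit outside option, the optimal mechanism sells every bundle at cost plus one common markup. This holds for all mean values, all costs, and every dependence structure in that family. With normal values and any nonsingular covariance matrix, a finite menu is optimal if and only if it contains every extreme bundle and satisfies finitely many conditions on demand elasticities. Equivalently, it is optimal if and only if it cannot be improved by changing one price or adding one lottery. Under nested logit demand with rival products inside the nests, a single inequality per nest decides the question, provided the seller has at least two bundles in each nest where she is active.

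## 1 Introduction

Applied work on multiproduct pricing almost always assumes that the firm posts a price for each bundle. Mechanism design gives no general support for this assumption. With multidimensional types, lotteries can raise profit (Thanassoulis, 2004; Manelli and Vincent, 2006), and the gain can be unbounded (Hart and Nisan, 2019). Exact solutions with many goods are known for few distributions.

One response is to let values be non-additive but keep the type one-dimensional (Ghili, 2023; Yang, 2025). In that setting Feng (2025) gives single-crossing conditions under which a deterministic menu is optimal and can be read off the upper envelope of the marginal revenue curves. That paper leaves multidimensional types open. I take up the question for the two families of distributions on which discrete choice analysis rests, logit and probit.

The first result is a closed-form solution. Let the bundles have arbitrary mean values and costs. Let the taste shocks follow any generalized extreme value (GEV) law, with an independent logit shock to the outside option. Theorem 1 shows that a constant markup over cost is optimal among all mechanisms, and essentially uniquely so. The proof splits the type distribution into one-dimensional markets. In each of them the marginal revenue curve of the consumer's favorite bundle lies above those of the other bundles, and all of them call for the same markup.

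The second result is a test of optimality. Scale all markups down in proportion, and record how fast the mass of consumers who are indifferent among given items grows. At an optimal menu, this elasticity is at most $1+k$ on every indifference set of codimension $k$ (Proposition 1). These finitely many inequalities only rule out adding one slightly discounted lottery. Theorem 2 shows that with normal values they rule out every mechanism, once prices satisfy their first-order conditions and every extreme bundle is offered. This covers the multinomial probit model and the Gaussian bundling model of Schmalensee (1984), with any number of goods and any correlations.

The main application is nested logit demand in which the seller shares nests with rival products (Theorem 3). Posted prices are optimal if, in every nest where she is active, her profit per consumer is at least her profit per consumer overall. If this fails in a nest where she has two bundles, a coin flip between them raises her profit. Further applications concern tree bundling, auctions, and competition.

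### 1.1 Related Literature

**Exact Solutions:** Reducing a multidimensional problem to a family of paths goes back to Wilson (1993) and Armstrong (1996). Haghpanah and Hartline (2015, 2021) use this method to show that a uniform price, or pure bundling, is optimal when relative values rise stochastically with the highest value. Theorem 1 uses the same method, but their hypothesis fails for logit (Section 3.3), and the paths are new. For additive i.i.d. uniform values, Basford and Condorelli (2026) prove the optimality of the menu conjectured by Giannakopoulos and Koutsoupias (2018). Zhong (2026) obtains optimal menus under strong complementarity.

**Logit Pricing:** Constant markups are known to be the best *posted prices* under logit and GEV demand (Anderson and de Palma, 1992; Zhang, Rusmevichientong and Topaloglu, 2018). Ma (2023) shows that lotteries do not help in a class of choice models that includes logit, when prices are fixed and preferences are ordinal. To my knowledge, optimality among all mechanisms with cardinal values has not been shown.

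**Tests of Optimality:** For additive values, Daskalakis, Deckelbaum and Tzamos (2017) characterize optimal finite menus by a stochastic dominance condition on each demand region. That condition is an infinite family of inequalities. The perturbation behind Proposition 1 extends those of Thanassoulis (2004) and Manelli and Vincent (2006).

The contribution of Theorem 2 is sufficiency. Its proof constructs a convex function and controls its maximum on the boundary. This idea appears in the study of calibrable sets (Alter, Caselles and Chambolle, 2005) and, for uniform values, in Basford and Condorelli (2026). Chambolle, Goldman and Novaga (2013) prove related convexity results in Gauss space.

## 2 Setup

The seller can produce a finite family $\mathcal B$ of bundles at arbitrary costs. The consumer also has a finite nonempty set $\mathcal O$ of outside alternatives, such as buying nothing or buying from a rival. He ends up with one alternative in $J=\mathcal B\cup\mathcal O$. Both parties are risk neutral.

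The consumer's type is a random vector $x\in\mathbb R^n$ with finite mean. The *surplus* of alternative $j$, its value less its cost, is $q_j\cdot x$ for a known vector $q_j$. Taking unit vectors leaves bundle values unrestricted. Taking $q_b$ to be the indicator vector of $b$ gives additive values and costs. Let $Q=\operatorname{conv}\{q_j:j\in J\}$.

Payments are recorded as markups over expected cost. A mechanism measurably assigns to each $x$ a lottery $a(x)\in\Delta(J)$ and a markup $m(x)$. Write $q(x)=\sum_j a_j(x)q_j$ and $u(x)=q(x)\cdot x-m(x)$. The seller maximizes $\mathbb E[m(x)]$ subject to

$$u(x')\ge u(x)+q(x)\cdot(x'-x)\quad\text{for all }x,x', \tag{IC}$$

$$u(x)\ge \max_{o\in\mathcal O}q_o\cdot x\quad\text{for all }x. \tag{IR}$$

By (IC), $u$ is convex and Lipschitz. Throughout, *optimal* means optimal among all such mechanisms.

A *finite menu* is a finite set of items $(q,m)\in Q\times\mathbb R$ that includes each outside alternative at markup zero. The consumer picks an item maximizing $q\cdot x-m$. *Posted prices* are a finite menu without lotteries.

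## 3 Solving the Problem

### 3.1 The Upper Envelope under Extreme Value Shocks

**Assumption 1.** The only outside alternative is $\emptyset$, whose surplus is normalized to zero. Bundle $b$ has surplus $x_b=\alpha_b+\varepsilon_b-\varepsilon_\emptyset$. The vector $(\varepsilon_b)_{b\in\mathcal B}$ has distribution function $\exp(-\Gamma(e^{-z}))$ with $\Gamma$ homogeneous of degree one. The shock $\varepsilon_\emptyset$ is an independent standard Gumbel variable.

This is the GEV family of McFadden (1978), with the scale of the shocks as the unit of money. It includes multinomial, nested, and cross-nested logit, so bundles that share goods may have correlated shocks. The numbers $\alpha_b$ are arbitrary. Let $A=\Gamma(e^{\alpha})$, and call $b$ a *favorite* if it maximizes $x_b$.

**Theorem 1.** *Suppose Assumption 1 holds, and let $m^*$ be the unique solution of $m=1+Ae^{-m}$. Selling every bundle at its cost plus $m^*$ is optimal and earns $m^*-1$. Every optimal mechanism agrees with this one almost surely, up to the choice among tied favorites.*

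The proof gives the seller extra information $\omega$, which leaves the consumer with a one-dimensional type $r$.

**Lemma 1.** *Under Assumption 1 one can write $x=x(r,\omega)$, where $r$ is uniform on $(0,1)$ and independent of $\omega$. For almost every $\omega$, each $x_b(\cdot,\omega)$ is decreasing and locally Lipschitz, and:*

1. *$\max_b x_b(r,\omega)=s(r):=\log\frac{A(1-r)}{r}$;*
2. *for almost every $r$ and every $b$, $\ \partial_r[r\,x_b(r,\omega)]\le\partial_r[r\,s(r)]$, with equality only if $b$ is a favorite.*

Given $\omega$, the function $r\,x_b(r,\omega)$ is the revenue curve of bundle $b$. Part 2 says that the favorite has the highest marginal revenue. Part 1 says that its revenue curve is the same for every $\omega$. A seller who learned $\omega$ would therefore charge the same markup in every market, and she can do that without learning $\omega$.

### 3.2 Characterizing Optimal Menus

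For other distributions, posted prices may or may not be optimal. I first give a necessary condition.

**Assumption 2.** The type has a positive $C^1$ density $f$, and $f+|\nabla f|\le Ce^{-c|x|}$ for some $C,c>0$.

**Definition 1.** A *face* of a finite menu is a nonempty set of the form
$$F=\{x:\text{every item in }I\text{ is optimal for }x\},$$
where $I$ is a nonempty set of items. Its *order* is $k(F)=n-\dim F$. Faces of order zero are *demand regions*.

Integrals over a face are taken with respect to Lebesgue measure on its affine hull. On a point, the integral is evaluation. Multiplying all markups by $t>0$ turns $F$ into $tF$. The *elasticity* of $F$ is
$$\mathcal E(F)=-\frac{d}{dt}\log\int_{tF}f\ \bigg|_{t=1}.$$

**Definition 2.** A finite menu *passes the elasticity test* if

1. $\mathcal E(F)=1$ for every demand region $F$ other than those of the outside alternatives, and
2. $\mathcal E(F)\le 1+k(F)$ for every face $F$ of positive order.

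The equalities are the usual first-order conditions for prices. The inequalities concern lotteries.

**Proposition 1.** *Suppose Assumption 2 holds. If an equality of the test fails, changing one markup raises profit. If the inequality fails on $F$, profit rises when the seller adds the uniform lottery over the items optimal throughout $F$, at slightly less than their average markup.*

With normal values, these deviations are essentially the only ones that matter.

**Assumption 3.** The only outside alternative has $q_\emptyset=0$, the vectors $q_b$ span $\mathbb R^n$, and $x\sim N(\mu,\Sigma)$ with $\Sigma$ nonsingular.

The spanning condition is a normalization, since irrelevant directions of $x$ can be projected out.

**Theorem 2.** *Suppose Assumption 3 holds. For a finite menu, the following are equivalent:*

1. *The menu is optimal.*
2. *Profit cannot be raised by changing one markup or by adding one item.*
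3. *The menu offers every extreme point of $Q$ and passes the elasticity test.*

The main step is a property of the normal distribution. For a polyhedron $R$, let $\operatorname{rec}R=\{v:R+v\subseteq R\}$. Call a function $\eta$ on $R$ *decreasing* if $\eta(x+v)\le\eta(x)$ for all $x\in R$ and $v\in\operatorname{rec}R$.

**Lemma 2.** *Let $f$ be a normal density, $\rho$ a convex quadratic function, and $R$ a polyhedron containing no line. Suppose $\int_F\rho f\le0$ for every nonempty face $F$ of $R$, including $R$. Then $\int_R\eta\rho f\le 0$ for every continuous decreasing $\eta\ge0$.*

In the application, $R$ is a demand region and $\rho(x)$ is the seller's marginal gain from raising the utility of type $x$. The function $\eta$ is the change in utility caused by switching to another mechanism. The test supplies the hypothesis of the lemma, and the conclusion says that the switch is unprofitable.

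**Example 1.** Two bundles have independent $N(\mu,1)$ surpluses and carry a common markup $m$ satisfying the first-order condition. All numbers below are rounded.

- For $\mu=0$, $m\approx0.82$. The ray $\{x_1=x_2\ge m\}$ has elasticity $1.9$, and the two rays bordering the no-purchase region have elasticity $0.4$. The point $(m,m)$ has elasticity $1.3$. The bounds are $2$ for the rays and $3$ for the point, so the menu is optimal.
- For $\mu=2$, $m\approx1.97$. The first ray has elasticity $2.1$, so a discounted coin flip between the bundles raises profit.

In the same way, consider Schmalensee's model with two additive goods and mixed bundling at a discount. The menu has five faces of order one and two of order two. Given the first-order conditions, seven inequalities decide its optimality, for any means, variances, and correlation in $(-1,1)$.

### 3.3 Discussion of Assumptions

The shock to the outside option matters in Theorem 1. Suppose instead that $\varepsilon_\emptyset=0$, and that there are at least two bundles with i.i.d. Gumbel shocks and a common markup $m$. Put $\tau=Ae^{-m}$. Each bundle's demand is proportional to $\int_0^\tau e^{-T}dT$. The mass of the face between two bundles is proportional to $\int_0^\tau Te^{-T}dT$. The ratio of the second elasticity to the first is
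$$\frac{\tau\int_0^\tau e^{-T}dT}{\int_0^\tau Te^{-T}dT}>2 .$$
By Proposition 1, no common markup is optimal.

Theorem 1 does not follow from the monotone ratio condition of Haghpanah and Hartline. In the multinomial logit model, condition on the favorite having surplus $s>0$. For small $\theta$, the probability that another bundle has surplus above $(1-\theta)s$ is, to first order, proportional to $\theta s\Pr(\max_b x_b>s)$. This falls in $s$ beyond $m^*$, whereas their condition requires it to be nondecreasing.

Assumption 3 allows arbitrary mean complementarities when the vector of bundle values has a nonsingular covariance matrix. It also allows additive values with any family of feasible bundles. It does not cover additive normal tastes combined with deterministic synergies.

## 4 Nested Logit

In empirical work, a firm's products often share nests with those of its rivals. The outside option is then correlated with the seller's bundles, and her best markups differ across nests.

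**Assumption 4.** Alternative $j\in J$ has surplus $x_j=\alpha_j+\varepsilon_j$. The set $J$ is partitioned into nests $h$ with parameters $\lambda_h\in(0,1)$, and
$$\Pr(\varepsilon\le z)=\exp\Big(-\sum_h\Big(\sum_{j\in h}e^{-z_j/\lambda_h}\Big)^{\lambda_h}\Big).$$

At given posted prices, let $\pi$ be the seller's expected profit. Let $\pi_h$ be her expected profit conditional on the consumer choosing an alternative in nest $h$.

**Theorem 3.** *Suppose Assumption 4 holds. Consider positive posted markups on all bundles that satisfy the first-order conditions.*

1. *If $\pi_h\ge\pi$ for every nest containing one of the seller's bundles, these posted prices are optimal.*
2. *If $\pi_h<\pi$ for a nest containing at least two of her bundles, adding a slightly discounted coin flip between any two of them strictly raises profit.*

The two cases are exhaustive when the seller has at least two bundles in each nest where she is active.

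The condition can be stated in market shares. Let $\theta_h$ be her share of nest $h$. The first-order conditions give all her bundles in that nest the markup $(1+\pi)/(\theta_h+(1-\theta_h)/\lambda_h)$. Hence
$$\pi_h\ge\pi\iff\lambda_h\theta_h\ge(1-\theta_h)\pi .$$
A seller active in only one nest never needs lotteries. Lotteries pay when she has a small share of one segment and earns high profit elsewhere.

## 5 Other Applications

### 5.1 Tree Bundling

Feng (2025) calls a menu a tree if its nonempty bundles all contain a root bundle on the menu and two of them are not nested. With one-dimensional types, that paper obtains the full tree of upgrades under a convexity condition linking the virtual values of all intermediate bundles. With extreme value shocks, no such condition is needed.

**Corollary 1.** *Let $\mathcal B$ consist of all bundles containing an indispensable root, with at least two optional goods. Suppose Assumption 1 holds and the shocks have full support. For all mean values and costs, the optimal mechanism is the full tree menu. Every bundle is sold, the root carries the markup $m^*$, and each upgrade is priced at its incremental cost.*

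### 5.2 Auctions and Competition

**Corollary 2.** *Suppose several independent buyers each satisfy Assumption 1, with their own parameters, and at most $K$ can be served. Let $s_i=\max_bx^i_b$ and $\psi_i(s)=s-1-A_ie^{-s}$. The following is optimal among Bayesian incentive compatible, interim individually rational mechanisms. Serve up to $K$ buyers with the highest positive $\psi_i(s_i)$. Charge each winner the lowest $s_i$ at which he would have won, and let him buy any bundle at cost.*

**Corollary 3.** *Suppose several firms compete. The shocks to each firm's bundles form a GEV vector, these vectors are independent, and no purchase has an independent standard Gumbel shock. Then every pure equilibrium in posted prices remains an equilibrium when firms may deviate to arbitrary mechanisms.*

## 6 Conclusion

Under GEV demand with an independent logit outside option, restricting the seller to posted prices loses nothing. Under normal demand, finitely many elasticities determine whether a given menu is optimal. Under nested logit, the comparison comes down to profit per consumer across nests.

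Two questions remain open. The results do not identify the optimal mechanism when the test fails. They also do not cover random-coefficient logit, which would combine the vertical type of the one-dimensional literature with idiosyncratic tastes.

## Appendix A. Proofs for Extreme Value Shocks

I use the spectral representation of max-stable laws (Resnick, 1987, Proposition 5.11, with the maximum norm). Let $\xi$ be a random vector with distribution function $\exp(-\Gamma(e^{\alpha-z}))$, where $\Gamma$ is homogeneous of degree one. Then $\xi$ has the law of
$$\Big(\max_{k\ge1}\,[\log A-\log T_k+Y_{kb}]\Big)_b,\qquad A=\Gamma(e^\alpha).\tag{1}$$
Here $T_1<T_2<\cdots$ are the arrival times of a unit-rate Poisson process. The marks $Y_k$ are i.i.d. vectors independent of the arrival times. Their entries lie in $[-\infty,0]$, and $\max_bY_{kb}=0$.

### A.1 Proof of Lemma 1

Represent $(\alpha_b+\varepsilon_b)_b$ by (1). Let $T_0=e^{-\varepsilon_\emptyset}$, an independent unit exponential variable. Put
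$$r=\frac{T_1}{T_0+T_1},\qquad z_k=\frac{T_k-T_1}{T_0+T_1},\qquad\omega=(z_k,Y_k)_{k\ge1}.$$
The ratio $r$ is uniform and independent of $T_0+T_1$. The increments $T_k-T_1$ and the marks are independent of $(T_0,T_1)$. So $r$ is independent of $\omega$, and
$$x_b(r,\omega)=\log A+\log(1-r)+\max_k\,[Y_{kb}-\log(r+z_k)].$$
Almost surely the maximum is finite, and it is attained because $z_k\to\infty$. The function is decreasing and locally Lipschitz in $r$. Part 1 follows from $z_1=0$ and $\max_bY_{1b}=0$.

At a point of differentiability, let $k$ attain the maximum and put $y=1+z_k/r\ge1$. Then
$$\partial_r[rx_b]=x_b-\frac r{1-r}-\frac1y,\qquad\partial_r[rs]=s-\frac r{1-r}-1 .$$
Since $s-x_b=\log y-Y_{kb}$,
$$\partial_r[rs]-\partial_r[rx_b]=-Y_{kb}+\Big(\log y-1+\frac1y\Big)\ge0 .$$
Equality requires $Y_{kb}=0$ and $y=1$, that is, $x_b=s$. ∎

### A.2 Proof of Theorem 1

Fix a mechanism and $\omega$, and let $U(r)=u(x(r,\omega))\ge0$. This function is locally Lipschitz, and (IC) gives $U'=\sum_ba_b\,\partial_rx_b\le0$ almost everywhere. By Tonelli's theorem,
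$$\int_0^1U\,dr=U(1^-)-\int_0^1rU'\,dr.$$
The left side is finite because $x(\cdot,\omega)$ is integrable.

Let $\psi(r)=\partial_r[rs(r)]=s(r)-\frac1{1-r}$. By Lemma 1,
$$\int_0^1m(x(r,\omega))\,dr=\int_0^1\sum_{b\in\mathcal B}a_b\,\partial_r[rx_b]\,dr-U(1^-)\le\int_0^1\psi\sum_{b\in\mathcal B}a_b\,dr.\tag{2}$$
The function $\psi$ decreases strictly from $+\infty$ to $-\infty$. Let $r^*$ be its zero. The right side of (2) is at most $\int_0^{r^*}\psi\,dr=r^*s(r^*)$.

Since $\frac1{1-r}=1+Ae^{-s(r)}$, we have $s(r^*)=m^*$ and $r^*m^*=m^*-1$. At the common markup $m^*$ the consumer buys exactly when $r<r^*$, so the bound is attained.

An optimal mechanism must attain the bound for almost every $\omega$. It must therefore allocate a favorite when $r<r^*$, allocate nothing when $r>r^*$, and have $U(1^-)=0$. This gives $U=(s-m^*)^+$, which determines the markups. ∎

### A.3 Proofs of Corollaries 1–3

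With full support, every bundle is the unique favorite and has surplus above $m^*$ with positive probability. Corollary 1 follows from Theorem 1.

For Corollary 2, each buyer's interim allocation and markup form a mechanism in the sense of Section 2. By (2), his expected markup is at most $\mathbb E[\psi_i(s_i)\mathbf 1\{i\text{ is served}\}]$. The stated rule maximizes the sum of these terms pointwise. Each $\psi_i$ is the increasing virtual value of $s_i$, so the rule is truthful and attains the bound (Myerson, 1981).

For Corollary 3, fix the rivals' posted prices. The consumer's best alternative to a given firm is a maximum of independent Gumbel variables of unit scale. It is therefore a shifted standard Gumbel variable, independent of that firm's shocks. By Theorem 1, posted prices are a best response among all mechanisms. ∎

## Appendix B. Proofs for Characterizing Optimal Menus

Under Assumption 2, put
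$$\rho(x)=-x\cdot\nabla\log f(x)-(n+1).$$
Since $q=\nabla u$ almost everywhere, integration by parts gives the profit of a mechanism:
$$\int(x\cdot\nabla u-u)f=\int u\,\rho f,\qquad\text{and}\qquad\int\rho f=-1 .\tag{3}$$
Differentiating $\int_{tF}f=t^{\dim F}\int_Ff(tx)$ gives
$$\mathcal E(F)-1-k(F)=\frac{\int_F\rho f}{\int_Ff}.\tag{4}$$

### B.1 Proof of Proposition 1

Lower the markup of an item with demand region $F$ by $\tau$. The change in $u$ divided by $\tau$ is bounded and tends to $\mathbf 1_F$ almost everywhere as $\tau\to0$. By (3), the derivative of profit is $\int_F\rho f$. By (4), it vanishes only if $\mathcal E(F)=1$.

Now let $F$ have order $k\ge1$, and let $I$ be the set of items optimal throughout $F$. Define
$$w(x)=u(x)-\frac1{|I|}\sum_{i\in I}(q_i\cdot x-m_i).$$
This is a nonnegative, convex, piecewise affine function with zero set $F$. Hence $w\ge c_0\operatorname{dist}(\cdot,F)$ for some $c_0>0$. Adding the lottery at discount $\delta$ raises $u$ by $(\delta-w)^+$.

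Write $x=y+\delta v$, with $y$ in the affine hull of $F$ and $v$ normal to that hull. For small $\delta$:

- If $y$ is in the relative interior of $F$, then $w(y+\delta v)=\delta w_0(v)$, where $w_0(v)=\max_{i\in I}q_i\cdot v-|I|^{-1}\sum_{i\in I}q_i\cdot v$.
- If $y\notin F$, then $w(y+\delta v)>\delta$.

Only $|v|\le1/c_0$ contributes, and $\rho f$ decays exponentially. By dominated convergence,
$$\delta^{-1-k}\int(\delta-w)^+\rho f\longrightarrow\int(1-w_0(v))^+dv\cdot\int_F\rho f .$$
The first factor is positive. By (4), so is the second when $\mathcal E(F)>1+k$. ∎

### B.2 Proof of Lemma 2

The proof is by induction on $\dim R$. The claim is immediate for a point. The restriction of $f$ to an affine subspace is proportional to a normal density, so I may assume that $R$ has full dimension.

Write $R=P+\operatorname{cone}(v_1,\dots,v_\ell)$ with $P$ a polytope and each $v_i\neq0$. A continuous decreasing $\eta\ge0$ is bounded by its maximum on $P$.

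Work in $L^2(R,f\,dx)$. Let $\mathcal M_i$ be the closed convex cone of functions that are nonincreasing along $v_i$, and let $\mathsf P_i$ be the projection onto it. Let $g$ be the projection of $\rho$ onto $\mathcal M=\bigcap_i\mathcal M_i$. Then
$$\int_R(\rho-g)\eta f\le0\quad\text{for all }\eta\in\mathcal M,\qquad\int_R(\rho-g)gf=0 .\tag{5}$$
It therefore suffices to prove $g\le0$. Steps 1–3 show that $g$ is convex on the interior of $R$. Steps 4 and 5 then rule out a positive supremum.

**Step 1: Averages of truncated normals.** Let $S$ be standard normal, and define $Z(t)$ for $t>0$ by $\Pr(S>Z(t))=e^{-t}$. If $E$ is unit exponential, then $Z(t+E)$ has the law of $S$ given $S>Z(t)$. Let $M(t)=\mathbb E\,Z(t+E)$.

Given $t_1,t_2>0$ and $\theta\in(0,1)$, choose $t$ with $M(t)=\theta M(t_1)+(1-\theta)M(t_2)$. I claim that
$$\bar S=\theta Z(t_1+E)+(1-\theta)Z(t_2+E)$$
is a mean-preserving spread of $Z(t+E)$.

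We have $Z'=\mathcal R\circ Z$, where $\mathcal R(z)=\int_0^\infty e^{-zy-y^2/2}dy$ is the Mills ratio. Since $\mathcal R$ is convex, $(\log Z')'=\mathcal R'\circ Z$ is increasing. So $Z'$ is log-convex, and so is the mixture $M'(t)=\mathbb E\,Z'(t+E)$.

For $a\ge0$, the ratio $M'(t+a)/M'(t)$ is therefore nondecreasing in $t$. Thus $M(t+a)$ is a convex function of $M(t)$, which gives
$$M(t+a)\le\theta M(t_1+a)+(1-\theta)M(t_2+a).$$
The two sides are the means of $Z(t+E)$ and $\bar S$ given $E>a$. Both variables increase in $E$, and they have the same mean. This is the quantile criterion for the convex order, so the claim holds. Comparing the lower ends of the supports also gives
$$Z(t)\ge\theta Z(t_1)+(1-\theta)Z(t_2).\tag{6}$$

**Step 2: Each $\mathsf P_i$ preserves convexity.** Choose affine coordinates $(y,s)$ in which $f$ is standard normal and $v_i$ points in the positive $s$ direction. Since $R$ contains no line, its interior is $\{y\in Y,\ s>s_0(y)\}$, with $Y$ open and convex and $s_0$ finite and convex. For convex $h\in L^2$, define
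$$h^\downarrow(y,s)=\inf_{s_0(y)<s'\le s}h(y,s'),\qquad c(y)=\inf_{z>s_0(y)}\mathbb E[h(y,S)\mid S>z].$$

I claim that $\mathsf P_ih=\max\{h^\downarrow,c\}$. The projection acts separately on almost every line, and there are two cases.

- If $h(y,\cdot)$ is nonincreasing, both sides equal $h$.
- Otherwise $h(y,s)\to\infty$ as $s\to\infty$, and the tail mean attains the value $c(y)$ at some $z^*\ge s_0(y)$. The candidate equals $h$ before $z^*$, where $h$ is decreasing, and equals $c(y)$ after $z^*$. The residual $(h-c)\mathbf 1\{s>z^*\}$ has mean zero and nonnegative upper-tail integrals. It is thus orthogonal to the candidate and has a nonpositive inner product with every nonincreasing function. This identifies the projection.

The function $h^\downarrow$ is jointly convex, being a partial infimum of a convex function over a convex set. For $c$, take $y=\theta y_1+(1-\theta)y_2$ and any $t_1,t_2$ with $Z(t_j)>s_0(y_j)$. Choose $t$ as in Step 1. By (6) and the convexity of $s_0$, $Z(t)>s_0(y)$. Hence
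$$
\begin{aligned}
c(y)&\le\mathbb E\,h(y,Z(t+E))\le\mathbb E\,h(y,\bar S)\\
&\le\theta\,\mathbb E\,h(y_1,Z(t_1+E))+(1-\theta)\,\mathbb E\,h(y_2,Z(t_2+E)).
\end{aligned}
$$
Taking infima shows that $c$ is convex, with the value $-\infty$ allowed. So $\mathsf P_ih$ is convex.

**Step 3: $g$ is convex.** If $\ell=0$, then $g=\rho$. Otherwise I use the approximation of Browder (1967). The functions that are convex on the interior of $R$ form a closed convex subset of $L^2$. For $\beta\in(0,1)$, the contraction
$$h\mapsto\beta\rho+\frac{1-\beta}{\ell}\sum_i\mathsf P_ih$$
preserves this set by Step 2. Its fixed point $g_\beta$ is therefore convex.

The fixed point equation is the first-order condition for minimizing the convex functional
$$\|h-\rho\|^2+\frac{1-\beta}{\beta\ell}\sum_i\operatorname{dist}(h,\mathcal M_i)^2 .$$
Comparison with $h=g$ gives $\|g_\beta-\rho\|\le\|g-\rho\|$, and also $\operatorname{dist}(g_\beta,\mathcal M_i)\to0$ as $\beta\to0$. Every weak limit point of $g_\beta$ thus equals $g$. Closed convex sets are weakly closed, so $g$ is convex.

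**Step 4: Passing to the boundary.** Suppose $L=\sup g\in(0,\infty]$. Since $\pm1\in\mathcal M$, (5) gives $\int_Rgf=\int_R\rho f\le0$. So $g$ is not constant, and convexity implies $g<L$ throughout the interior of $R$.

For $0<t<L$, both $\eta_t=(g-t)^+$ and $\min\{g,t\}$ lie in $\mathcal M$, and they sum to $g$. By (5),
$$\int_R\eta_t\rho f=\int_R\eta_t\,gf\ge t\int_R\eta_tf .\tag{7}$$

Let $D=P+\sum_i[0,1]v_i$. The translates $D+\sum_in_iv_i$, with nonnegative integers $n_i$, cover $R$. The integral of $\eta_t$ over each translate is at most $\int_D\eta_t$, which is therefore positive. Since $R$ contains no line, $|\sum_in_iv_i|\ge c_1\sum_in_i$ for some $c_1>0$. The measures $\nu_t=\eta_t\,dx/\int_D\eta_t$ on $R$ consequently satisfy
$$\sup_t\int e^{-c|x|^2}d\nu_t<\infty\quad\text{for every }c>0.\tag{8}$$

Along a sequence $t\uparrow L$, they converge vaguely to a measure $\nu$ on $R$ that obeys the same bounds. We have $\nu(D)\ge1$ because $D$ is compact. The interior of $R$ has $\nu$-measure zero, because $\eta_t$ eventually vanishes on each of its compact subsets.

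By (7) and (8), $\int\rho f\,d\nu>0$. Hence some proper face $F$ of $R$, with relative interior $F^\circ$, satisfies
$$\int_{F^\circ}\rho f\,d\nu>0 .\tag{9}$$

**Step 5: Applying the induction hypothesis.** If $F$ is a point, (9) contradicts the hypothesis of the lemma. Otherwise, take $v\in\operatorname{rec}F$ and $y\in F^\circ$. The same constraints of $R$ bind at $y$ and at $y+v$. So translation by $v$ maps a neighborhood of $y$ in $R$ onto a neighborhood of $y+v$ in $R$.

For continuous $\chi\ge0$ supported near $y$, monotonicity of $\eta_t$ gives $\int\chi(x-v)\,d\nu_t\le\int\chi\,d\nu_t$. Passing to the limit and covering $F^\circ$ by such neighborhoods,
$$\nu(B+v)\le\nu(B)\quad\text{for all Borel }B\subseteq F^\circ.\tag{10}$$

Work in the affine hull of $F$, with the origin at the center of a ball of radius $r_0$ contained in $F$. Let $\zeta_\delta$ be a continuous probability density supported in the ball of radius $\delta r_0/2$. Define
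$$\eta^\delta(x)=\int_{F^\circ}\zeta_\delta\big(y-(1-\delta)x\big)\,d\nu(y),\qquad x\in F .$$
The integrand is supported in $F^\circ$. So $\eta^\delta$ is continuous, nonnegative, and, by (10), decreasing on $F$. The induction hypothesis gives $\int_F\eta^\delta\rho f\le0$.

For each $y\in F^\circ$, the integral $\int_F\zeta_\delta(y-(1-\delta)x)\rho(x)f(x)\,dx$ tends to $\rho(y)f(y)$ as $\delta\to0$. For $\delta\le1/2$ it is bounded in absolute value by $Ce^{-c|y|^2}$. By Fubini's theorem and dominated convergence, $\int_{F^\circ}\rho f\,d\nu\le0$. This contradicts (9), so $g\le0$. ∎

### B.3 Proof of Theorem 2

Here $\rho(x)=x^\top\Sigma^{-1}(x-\mu)-(n+1)$, which is convex and tends to $+\infty$ with $|x|$. Statement 1 clearly implies statement 2.

**2 implies 3.** The menu passes the test by Proposition 1. Suppose an extreme point $q^*$ of $Q$ is not offered, and add it at a large markup $p$. Utility rises by $(q^*\cdot x-p-u(x))^+$. This is positive on an open set, because $q^*$ lies outside the convex hull of the offered items. It vanishes unless $q^*\cdot x>p$, and $\rho>0$ there when $p$ is large. By (3), profit rises, a contradiction.

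**3 implies 1.** Let $u$ be the utility from the menu and $\tilde u$ that from any mechanism. Put $\eta=\tilde u-u$.

Let $R$ be the demand region of an item $(q,m)$, and let $v\in\operatorname{rec}R$. Then $q$ maximizes $q'\cdot v$ over the offered items. Since all extreme points are offered, it does so over $Q$. The subgradients of $\tilde u$ lie in $Q$, so $\eta$ is decreasing on $R$.

If both $v$ and $-v$ are in $\operatorname{rec}R$, then $q'\cdot v$ is constant on $Q$, which forces $v=0$. So $R$ contains no line.

Every proper face of $R$ is a face of the menu of positive order. By (4) and the test, $\rho f$ has a nonpositive integral over it. The integral of $\rho f$ is zero over each demand region other than that of $\emptyset$. By (3), it is $-1$ over the region of $\emptyset$. Lemma 2 therefore applies to every demand region.

- On the region of $\emptyset$, (IR) gives $\eta\ge0$, so $\int_R\eta\rho f\le0$.
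- On any other region, apply Lemma 2 to $(\eta+N)^+$. Since $\int_R\rho f=0$, this gives $\int_R\max\{\eta,-N\}\rho f\le0$. Letting $N\to\infty$ gives $\int_R\eta\rho f\le0$.

Summing over regions and using (3), the menu earns at least as much as the mechanism. ∎

## Appendix C. Proof for Nested Logit

Set $m_o=0$ for $o\in\mathcal O$. Alternative $j\in h$ is chosen with probability $D_j=S_h\sigma_j$, where
$$\sigma_j=\frac{e^{(\alpha_j-m_j)/\lambda_h}}{W_h},\qquad S_h=\frac{W_h^{\lambda_h}}{\sum_{h'}W_{h'}^{\lambda_{h'}}},\qquad W_h=\sum_{i\in h}e^{(\alpha_i-m_i)/\lambda_h}.$$
Thus $\pi_h=\sum_{j\in h}\sigma_jm_j$ and $\pi=\sum_hS_h\pi_h$. Replace $m$ by $(1-\tau)m$. At $\tau=0$,
$$\kappa_h:=\frac{d\log S_h}{d\tau}=\pi_h-\pi,\qquad\gamma_j:=\frac{d\log\sigma_j}{d\tau}=\frac{m_j-\pi_h}{\lambda_h}.$$
Cross-price derivatives of demand are symmetric, so the first-order conditions read
$$\kappa_h+\gamma_b=1\quad\text{for every bundle }b\in h.\tag{11}$$

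### C.1 Proof of Theorem 3, Part 1

**Step 1: Growth rates.** By (11), the seller's bundles in a nest share one markup. It is positive, so $\gamma_b\ge0$ for her bundles. By hypothesis and (11), $0\le\kappa_h\le1$ in the nests where she is active. In the other nests, $\kappa_h=-\pi<0$. For outside alternatives, $\gamma_o\le0$. Hence
$$\kappa_h^++\gamma_j^+\le1\quad\text{for all }h\text{ and }j\in h.\tag{12}$$

**Step 2: The law of the utility gaps.** Let $V(x)=\max_j(x_j-m_j)$, and define the gaps $d_j=V(x)-(x_j-m_j)\ge0$. Condition on the consumer choosing alternative $i$ in nest $h_0$.

For $\delta\ge0$ with $\delta_i=0$, the event $d\ge\delta$ says that $i$ is still chosen after each utility $j$ is raised by $\delta_j$. The demand formula gives
$$\Pr(d\ge\delta\mid i)=\frac{(1+X_{h_0})^{\lambda_{h_0}-1}}{\sum_hS_h(1+X_h)^{\lambda_h}},\qquad X_h=\sum_{j\in h}\sigma_j\big(e^{\delta_j/\lambda_h}-1\big).\tag{13}$$
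So the conditional law of $d$ depends only on $(S,\sigma)$. I compare it with the law at other shares $(S',\sigma')$, changing $S$ first and then $\sigma$. Both comparisons use
$$\log(1+y/\theta)\ge\frac{\log(1+y)}{\max\{1,\theta\}}\qquad(y\ge0,\ \theta>0).\tag{14}$$

*Changing $S$.* Apply (1) to each nest. Up to a common constant, the utilities in nest $h$ are generated by a Poisson process of rate $S_h$, with marks whose law depends only on $\sigma$. The nest and the mark $Y^*$ of the first arrival overall determine the choice $i$.

The time $T$ of that arrival is unit exponential and independent of its nest and mark. The later arrivals in nest $h$ occur at times $T+Z_{hk}/S_h$, where the $(Z_{hk})_k$ are independent unit-rate Poisson processes. They carry fresh marks $Y_{hk}$. For $j\in h$,
$$d_j=\min\Big\{-Y^*_j,\ \min_k\Big[\log\Big(1+\frac{Z_{hk}}{S_hT}\Big)-Y_{hkj}\Big]\Big\},$$
where the first term is omitted if $h\ne h_0$.

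Given $i$, the joint law of $(T,Z,Y,Y^*)$ does not depend on $S$. Use the same variables to construct gaps $d'$ at $(S',\sigma)$. The marks are nonpositive, so (14) gives $d_j'\ge d_j/\max\{1,S_h'/S_h\}$.

*Changing $\sigma$.* By (13), the conditional law of the vector $\big(\sigma_j(e^{d'_j/\lambda_h}-1)\big)_j$ does not depend on $\sigma$. Gaps $d''$ at $(S',\sigma')$ can therefore be defined by
$$\sigma_j'\big(e^{d_j''/\lambda_h}-1\big)=\sigma_j\big(e^{d_j'/\lambda_h}-1\big).$$
By (14), $d_j''\ge d_j'/\max\{1,\sigma_j'/\sigma_j\}$.

Now let $(S',\sigma')$ be the shares at markups $(1-\tau)m$, with $\tau\downarrow0$. By (12), the gaps at those markups, conditional on the choice $i$, can be coupled with the original conditional gaps so that
$$d''\ge\frac{d}{1+\tau+o(\tau)},\tag{15}$$
where the term $o(\tau)$ is deterministic.

**Step 3: The profit bound.** Take any mechanism. Its allocations $q(x)$ are probability vectors, so adding a constant to every coordinate of $x$ adds that constant to $u$. Hence
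$$u(x)-V(x)=H(d),\qquad\text{where }H(d):=u(m-d).$$
The function $H$ is Lipschitz and nonincreasing, and $\nabla H(d)=-q(x)$ almost surely. By (IR), $H(d)\ge0$ whenever the consumer chooses an outside alternative at the posted prices. The mechanism earns
$$\mathbb E[q\cdot x-u]=\mathbb E[q\cdot m-q\cdot d-H(d)].\tag{16}$$

Let $\Psi(\tau)=\mathbb E[u(x+\tau m)-V(x+\tau m)]$. Direct differentiation gives $\Psi'(0)=\mathbb E[q\cdot m]-\pi$.

The gaps of type $x+\tau m$ at markups $m$ are those of type $x$ at markups $(1-\tau)m$. Conditioning on the choice and using (15),
$$\Psi(\tau)\le\sum_{i\in J}D_i(\tau)\,\mathbb E\Big[H\Big(\frac d{1+\tau+o(\tau)}\Big)\,\Big|\,i\Big],$$
with equality at $\tau=0$. Therefore
$$\mathbb E[q\cdot m]-\pi\le\sum_{i\in J}D_i'(0)\,\mathbb E[H(d)\mid i]+\mathbb E[q\cdot d].$$

For the seller's bundles, $D_i'(0)=D_i$ by (11). For outside alternatives, $D_i'(0)\le D_i$ by (12), and $\mathbb E[H(d)\mid i]\ge0$. The sum is thus at most $\mathbb E[H(d)]$. By (16), the mechanism earns at most $\pi$. ∎

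### C.2 Proof of Theorem 3, Part 2

I first verify Assumption 2. The nests are independent, so it suffices to consider one nest. Put $w=\sum_je^{-z_j/\lambda}$ and $T=w^\lambda$. Differentiating the distribution function $e^{-T}$ gives the density
$$p(T)\,e^{-T}\prod_j\frac{e^{-z_j/\lambda}}{w},$$
where $p$ is a nonzero polynomial with nonnegative coefficients and $p(0)=0$. The gradient is bounded by an expression of the same form. We have $\log T=-\min_jz_j+O(1)$, and the product is at most $e^{-(\max_jz_j-\min_jz_j)}$. So the density and its gradient decay exponentially.

Let $i,j\in h$ be two of the seller's bundles. The face $F$ on which both are optimal has order one. Its mass is a constant multiple of
$$\frac{\partial D_i}{\partial m_j}=\sigma_i\sigma_jS_h\Big(\frac1{\lambda_h}-1+S_h\Big).$$
By (11), $\gamma_i=\gamma_j=1-\kappa_h$. Hence
$$\mathcal E(F)=2-(\pi_h-\pi)\,\frac{1/\lambda_h-1}{1/\lambda_h-1+S_h}.$$
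If $\pi_h<\pi$, then $\mathcal E(F)>2$. By Proposition 1, the discounted coin flip between $i$ and $j$ strictly raises profit. ∎
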